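\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\vol}{vol}

\title[A short proof for sphere packing in arbitrary norms]{A short proof of the $d\log d$ bound for sphere packing in arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schildkraut's theorem that every centrally symmetric convex body in $\RR^d$ has a translative packing of density at least
\[(1-o(1))\frac{d\log d}{2^{d+1}}.\]
The packing is built directly in $\RR^d$ by repeatedly sampling a Poisson process and reweighting the space left free. One elementary moment estimate replaces both the discretization and the graph theorem of Campos, Jenssen, Michelen, and Sahasrabudhe. The sharp form of Young's inequality replaces the convex geometry.
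\end{abstract}

\maketitle

\section{Introduction}

Let $\delta_T(K)$ denote the greatest density of a packing of $\RR^d$ by translates of $K$. If $K$ is a centrally symmetric convex body, that is, the unit ball of a norm, then any maximal packing shows that $\delta_T(K)\geq2^{-d}$. Rogers \cite{Rogers} gained a factor of order $d$ for the Euclidean ball, and Schmidt \cite{Schmidt} did so for every norm. Campos, Jenssen, Michelen, and Sahasrabudhe \cite{CJMS} gained a further factor of order $\log d$ in the Euclidean case, where Klartag \cite{Klartag} has since reached $cd^22^{-d}$. For general norms, the best bound we know of is the following theorem of Schildkraut. The purpose of this note is to prove it more simply.

\begin{theorem}[{\cite[Theorem~1.1]{Schildkraut}}]\label{thm:main}
As $d\to\infty$, uniformly over all centrally symmetric convex bodies $K\subset\RR^d$,
\[\delta_T(K)\geq(1-o(1))\frac{d\log d}{2^{d+1}}.\]
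\end{theorem}

The proof in \cite{Schildkraut} has three parts. First, results of Schmuckenschl\"ager \cite{Schmuck} and Petty \cite{Petty} on polar projection bodies show that few translates of $K$ overlap $K$ substantially. Second, space is discretized to give a graph with controlled degrees and codegrees. Third, a large independent set in this graph is supplied by \cite[Theorem~1.3]{CJMS}. That theorem carries most of the weight. It is proved by a nibble, in which martingale concentration controls the degrees and codegrees, and edges are added after each round to keep the graph nearly regular.

We keep the idea of choosing centers in many small rounds, but we never pass to a graph. We maintain a weight function on the space still available, and rescale it in each round so that its expected value at each point is preserved. This makes regularization unnecessary. The joint moments of the new weights are given by an exact product formula, and integrating that formula (Lemma~\ref{lem:moment}) yields all the concentration we need. Apart from basic properties of Poisson processes, the only result we quote is Young's convolution inequality with its sharp constant. No result of \cite{CJMS} or \cite{Schildkraut} is used.

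Several of the ideas are borrowed. The nibble goes back to Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} and R\"odl \cite{Rodl}. Tracking degrees and codegrees together, and discarding points at which they are too large, is the strategy of \cite{CJMS}. The set $I$ of large overlaps below, and its role in limiting the density, come from \cite{Schildkraut}. Weights with preserved expectation appear in Johansson's work on coloring triangle-free graphs (see \cite[Chapter~13]{MR}), and our exponential reweighting is a continuous version of the one used by Martinsson and Steiner \cite{MS}. Second moments of such weights are used for graphs and hypergraphs without short cycles in \cite{ADN,DLMVY}. What we add is the high-moment estimate that lets the weighted process run in the continuum, together with the observation that Young's inequality supplies the geometric input.

\section{Outline and proof of the theorem}

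Throughout, $d$ exceeds a sufficiently large absolute constant, and logarithms are natural. Translate and scale $K$ so that $B:=2K$ is symmetric about $0$ and has volume $1$, and write $B_x=x+B$. Then $\vol K=2^{-d}$, and $x+K$ meets $y+K$ exactly when $y\in B_x$. For an integrable function $w\geq0$ and a Borel set $S$, we write $w[S]=\int_Sw$.

We use three standard facts about a Poisson process $X\subset\RR^d$ with integrable intensity $u$ (see \cite{LP}). It misses a Borel set $S$ with probability $e^{-u[S]}$. Its expected size is $u[\RR^d]$. The expected number of ordered pairs of distinct points of $X$ lying in a Borel set $R\subset\RR^d\times\RR^d$ is $\iint_Ru(x)u(y)\,dx\,dy$.

\subsection{The random process}

Call a point $x$ \emph{good} for $w$ if
\begin{equation}\label{eq:good}
w[B_x]\leq\frac1d\quad\text{and}\quad w[H_w(x)]\leq d^{-15},\quad\text{where } H_w(x)=\big\{y: w[B_x\cap B_y]>d^{-8}\big\},
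\end{equation}
and \emph{bad} otherwise. In the language of graphs, a good point has small degree, and has large codegree with few other points. Fix a cube $\Omega=[0,L]^d$, and set
\[M=\left(\frac{d}{800\log d}\right)^{d/2},\qquad n=\lfloor d\log M\rfloor\leq d^3,\qquad w_0=\frac{\mathbf 1_\Omega}{d+3}.\]
For $t=0,\dots,n-1$, carry out the following round.\footnote{By induction on $t$ and Fubini's theorem, everything defined here is jointly measurable in the spatial variables and the random outcome.}
\begin{enumerate}
\item \emph{Prune.} Let $u_t(x)=w_t(x)$ if $x$ is good for $w_t$, and $u_t(x)=0$ otherwise.
\item \emph{Sample.} Given the previous rounds, let $X_t$ be a Poisson process with intensity $u_t$.
\item \emph{Reweight.} Let
\[w_{t+1}(x)=\begin{cases}u_t(x)\,e^{u_t[B_x]}&\text{if }X_t\cap B_x=\emptyset,\\0&\text{otherwise.}\end{cases}\]
\end{enumerate}
The exponential factor is the reciprocal of the probability that $X_t$ misses $B_x$, and it is at most $e^{1/d}$ wherever $u_t(x)>0$. Hence
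\begin{equation}\label{eq:basic}
\EE\,w_{t+1}(x)=\EE\,u_t(x)\qquad\text{and}\qquad w_t(x)\leq e^{t/d}\leq M.
\end{equation}

\subsection{Ingredients of the proof}

By \eqref{eq:basic}, expected weight is lost only through pruning. The main point is that pruning is very rare.

\begin{proposition}\label{prop:bad}
For all $x\in\RR^d$ and $0\leq t<n$, the probability that $x$ is bad for $w_t$ is at most $e^{-d^2/2}$.
\end{proposition}

We prove this in Section~\ref{sec:weights}. The proof uses the following bound, established in Section~\ref{sec:overlap}, which is what dictates our choice of $M$.

\begin{proposition}\label{prop:overlap}
Let $g(z)=\vol(B\cap B_z)$ and $I=\{z:g(z)>d^{-8}\}$. Then $M\vol(I)\leq2^{-d}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:basic} and Proposition~\ref{prop:bad}, each pruning step lowers the expected weight at a given point by at most $Me^{-d^2/2}$. So for $x\in\Omega$ and $t<n$,
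\[\EE\,u_t(x)\geq\frac1{d+3}-nMe^{-d^2/2}\geq\frac1{d+4}.\]
Delete from $X_t$ each point $x$ for which $B_x$ contains another point of $X_t$. Given $w_t$, the expected size of $X_t$ is $u_t[\Omega]$, and the expected number of deletions is at most
\[\int u_t(x)\,u_t[B_x]\,dx\leq\frac{u_t[\Omega]}d.\]
Let $A\subset\Omega$ consist of the remaining points from all $n$ rounds. If $x\in X_t$, then $u_s$ vanishes on $B_x$ for every $s>t$, so almost surely no later round places a point in $B_x$. The bodies $x+K$ with $x\in A$ are therefore disjoint, and
\[\frac{\EE|A|}{\vol\Omega}\geq\left(1-\frac1d\right)\frac n{d+4}=(1-o(1))\log M=(1-o(1))\frac{d\log d}2,\]
where the error terms depend only on $d$. Fix an outcome with $|A|\geq\EE|A|$, and choose $R$ with $K\subset(-R,R)^d$. Repeating $A$ with period $L+2R$ in each coordinate gives a packing of density $2^{-d}|A|/(L+2R)^d$. Letting $L\to\infty$ proves the theorem.
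\end{proof}

\section{Controlling the weights: Proof of Proposition~\ref{prop:bad}}\label{sec:weights}

Both conditions in \eqref{eq:good} are handled by a single tail bound, which says that no fixed set is likely to gain much weight.

\begin{lemma}\label{lem:moment}
For every Borel set $S\subset\RR^d$ of finite volume and every $0\leq t\leq n$,
\[\Pr\left(w_t[S]>\frac{\vol S}{d+1}+3d^{-9}\right)\leq e^{-d^2}.\]
\end{lemma}

\begin{proof}
We follow the $k$th moment of $w_t[S]$, where $k=d^3$. Let $t<n$, condition on $w_t$, and write $u=u_t$ and $H=H_{w_t}$. Given points $x_1,\dots,x_k$, put $U_j=\bigcup_{i<j}B_{x_i}$. The probability that $X_t$ misses all the sets $B_{x_j}$ is $\prod_je^{-u[B_{x_j}\setminus U_j]}$, so
\begin{equation}\label{eq:product}
\EE\Big(\prod_{j=1}^kw_{t+1}(x_j)\Bigm|w_t\Big)=\prod_{j=1}^ku(x_j)\,e^{u[B_{x_j}\cap U_j]}.
\end{equation}
The right side vanishes unless all the $x_j$ are good, and its $j$th factor depends only on $x_1,\dots,x_j$. Fix good points $x_1,\dots,x_{j-1}$. If $x_j$ lies outside $\bigcup_{i<j}H(x_i)$, then
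\[u[B_{x_j}\cap U_j]\leq\sum_{i<j}w_t[B_{x_i}\cap B_{x_j}]\leq kd^{-8}=d^{-5}.\]
The excluded set $\bigcup_{i<j}H(x_i)$ has $u$-mass at most $kd^{-15}=d^{-12}$, and at its good points the exponential in the $j$th factor is at most $e^{1/d}\leq2$. Thus the integral of the $j$th factor over $x_j\in S$ is at most $e^{d^{-5}}w_t[S]+2d^{-12}$. Integrating \eqref{eq:product} over $S^k$ in the order $x_k,x_{k-1},\dots,x_1$ gives
\[\EE\big(w_{t+1}[S]^k\bigm|w_t\big)\leq\big(e^{d^{-5}}w_t[S]+2d^{-12}\big)^k.\]

Write $\|Z\|=(\EE|Z|^k)^{1/k}$. Taking expectations and applying the triangle inequality, we get $\|w_{t+1}[S]\|\leq e^{d^{-5}}\|w_t[S]\|+2d^{-12}$. There are at most $d^3$ rounds, so for every $t\leq n$,
\[\|w_t[S]\|\leq e^{d^{-2}}\left(\frac{\vol S}{d+3}+2d^{-9}\right)\leq e^{-1/d}\left(\frac{\vol S}{d+1}+3d^{-9}\right).\]
By Markov's inequality for $w_t[S]^k$, the probability in question is at most $e^{-k/d}=e^{-d^2}$.
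\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bad}]
Lemma~\ref{lem:moment} with $S=B_x$ shows that the first condition in \eqref{eq:good} fails with probability at most $e^{-d^2}$.

For the second condition, put $H=H_{w_t}(x)$ and $H'=H\setminus(x+I)$. If $y\notin x+I$, then $\vol(B_x\cap B_y)\leq d^{-8}$, so Lemma~\ref{lem:moment} with $S=B_x\cap B_y$ gives $\Pr(y\in H)\leq e^{-d^2}$. Also $H$ lies in $x+2B$, which has volume $2^d$. Since $w_t\leq M$, it follows that
\[\EE\,w_t[H']\leq M\,\EE\vol(H')\leq 2^dMe^{-d^2}.\]
Hence $w_t[H']\leq2^{-d}$ except with probability at most $4^dMe^{-d^2}$. When this bound holds, Proposition~\ref{prop:overlap} gives
\[w_t[H]\leq M\vol(I)+w_t[H']\leq2^{1-d}\leq d^{-15}.\]
So $x$ is bad with probability at most $(1+4^dM)e^{-d^2}\leq e^{-d^2/2}$.
\end{proof}

\section{Bounding the overlaps: Proof of Proposition~\ref{prop:overlap}}\label{sec:overlap}

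For $1<s<\infty$, let $s'=s/(s-1)$ and $C_s=\big(s^{1/s}/(s')^{1/s'}\big)^{1/2}$. The sharp form of Young's inequality is due to Beckner \cite{Beckner} and to Brascamp and Lieb \cite{BL}; a textbook account is \cite[Theorem~4.2]{LL}.

\begin{theorem}[Sharp Young inequality]\label{thm:young}
If $1<p,q,r<\infty$ and $1/p+1/q=1+1/r$, then for all $f\in L^p(\RR^d)$ and $h\in L^q(\RR^d)$,
\[\|f*h\|_r\leq(C_pC_qC_{r'})^d\,\|f\|_p\|h\|_q.\]
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
Since $B=-B$, we have $g=\mathbf 1_B*\mathbf 1_B$, and every $L^p$ norm of $\mathbf 1_B$ equals $1$. For $r>1$, take $p=q=2r/(r+1)$. Then
\[C_p^{4r}=\frac{4r^2(r-1)^{r-1}}{(r+1)^{r+1}}\qquad\text{and}\qquad C_{r'}^{2r}=\frac{r^{r-2}}{(r-1)^{r-1}},\]
so Theorem~\ref{thm:young} gives
\[\int g^r\leq\left(\frac{4r^r}{(r+1)^{r+1}}\right)^{d/2}\leq\left(\frac4r\right)^{d/2}.\]
Choosing $r=d/(16\log d)$ and noting that $64e<200$, we conclude that
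\[\vol(I)\leq d^{8r}\int g^r\leq\left(\frac{64e\log d}d\right)^{d/2}\leq\frac{2^{-d}}M.\qedhere\]
\end{proof}

\begin{remark}
The argument does not really need convexity or symmetry. Let $K$ be any compact set with nonempty interior, and take $B=K-K$, scaled to have volume $1$. The only step that changes is the inclusion $H\subset x+2B$ in Section~\ref{sec:weights}. In its place, $w_t\leq M$ gives $H\subset x+\{z:g(z)>d^{-8}/M\}$, and this set has volume at most $d^8M$ because $\int g=1$. The probability of being bad is then at most $(1+2^dd^8M^2)e^{-d^2}\leq e^{-d^2/2}$, and we obtain
\[\delta_T(K)\geq(1-o(1))\,\frac{d\log d}2\cdot\frac{\vol K}{\vol(K-K)}.\]
For convex $K$, the Rogers--Shephard inequality $\vol(K-K)\leq\binom{2d}d\vol K$ \cite{RS} then recovers \cite[Corollary~1.2]{Schildkraut}.
\end{remark}

\end{document}
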